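\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pc}{\check p_N}

\begin{document}

\title{On the Failure of Discreteness of Capacity-Achieving Distributions for Additive Noise Channels with a Non-Analytic Noise Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the capacity of a scalar additive noise channel is achieved by a discrete input. Discreteness is known for analytic noise densities, and we prove that one point of non-analyticity can destroy it. Suppose that the density is analytic except at one point and, roughly speaking, that its characteristic function decays no faster than $e^{-|\xi|^\alpha}$ for some $\alpha<1/2$. Then, under a peak constraint, a power constraint or a general regular super-logarithmic cost, every optimal input has a positive analytic density on a set whose probability tends to one at high SNR. If the characteristic function has no real zeros, the optimal input converges in total variation to the maximum-entropy law.

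It follows that generalized Gaussian noise has a discrete optimal input for every peak constraint if and only if its shape parameter is an even integer. Discreteness also fails for alpha-stable noise with $\alpha<1/2$, whose density is infinitely differentiable. For Laplace noise we give the peak-limited capacity in closed form above an explicit amplitude.
\end{abstract}

\section{Introduction}

The input distribution that achieves capacity tells the designer of a communication system which signals to use. The first question about it is whether it is a finite constellation or has a density. We consider this question for the real memoryless channel
\begin{equation*}
Y=X+N,
\end{equation*}
whose input obeys a peak constraint $|X|\le A$ or a cost constraint $\E\,\cC(|X|)\le A$. For Gaussian noise, Shannon~\cite{Sha} found a Gaussian input under a power constraint, and Smith~\cite{Smith} found finitely many mass points under a peak constraint. Later work falls into three groups.
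\begin{itemize}
\item \underline{\em Analytic noise densities}: Tchamkerten~\cite{Tch} extended Smith's theorem to a class of analytic densities. Fahs and Abou-Faycal~\cite{FA}, generalizing work of Das~\cite{Das}, showed that the growth of the cost relative to the noise tail decides whether the optimal support is bounded. When the density extends analytically to a strip and the cost grows fast enough, they proved that the support is finite. See~\cite{DGPS} for a survey. For Gaussian noise the number of mass points was bounded in~\cite{DYPS} and is now known to be of order $A^{4/3}$~\cite{FBD,Li}.
\item \underline{\em Costs matched to the noise}: Non-discrete optimal inputs occur when the maximum-entropy output can be produced exactly. Examples are exponential noise with a mean constraint~\cite{AV}, Cauchy noise with a logarithmic constraint~\cite{FAC}, and some generalized Gaussian channels~\cite{DBPS}.
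\item \underline{\em Exponential and uniform noise}: These two densities allow explicit solutions. Under a peak constraint the optimal input is mixed for exponential noise~\cite{Tsai} and finite for uniform noise~\cite{Oettli}. For uniform noise, a convex cost spreads it over the whole interval~\cite{Stap}, and a power constraint makes it absolutely continuous~\cite{Zhang}.
\end{itemize}

The general discreteness theorems above rest on the identity theorem, and the non-discrete examples rest on explicit formulas. Neither tool reaches Laplace noise under a power constraint, generalized Gaussian noise of arbitrary shape, or alpha-stable noise with $\alpha<1$. For these models~\cite{FA} determines boundedness of the support and leaves its type open. It has thus been unclear whether analyticity is a convenience of the proof or a reason for discreteness.

We make three contributions.
\begin{itemize}
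\item[1-] Theorem~\ref{main} is a general converse to the discreteness theorems. For noise with one singular point that is not too smooth, the optimal input at high SNR is absolutely continuous except on a set of vanishing probability. No matching between cost and noise is needed.
\item[2-] We apply it to all algebraic singularities (Theorem~\ref{alg}), which gives a complete classification of peak-limited generalized Gaussian channels (Theorem~\ref{gg}). We also apply it to alpha-stable noise with $\alpha<1/2$ (Theorem~\ref{stable}).
\item[3-] We solve the peak-limited Laplace channel for all $A\ge A_0\approx1.934$ (Theorem~\ref{lap}).
\end{itemize}

We read the optimality conditions as an obstacle problem for their slack $U\ge0$. At high SNR, $U$ is small near most inputs. We show that a small $U$ must vanish identically on an interval, because an energy can be halved at each step of an infinite sequence of shrinking intervals. This follows the local energy method for vanishing solutions of elliptic equations~\cite{Bernis,DV}; for obstacle problems in optimization over measures see~\cite{CDM}. The new difficulty is that our operator is nonlinear, nonlocal and possibly of infinite order.

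Section~\ref{model} lists the assumptions, and Section~\ref{prelim} gives two estimates for deconvolution. Section~\ref{kkt} derives the optimality conditions and their high-SNR form. The main theorem is proved in Section~\ref{results} and applied in Section~\ref{apps}. Section~\ref{conc} states what remains open.

\section{The channel model}\label{model}

The noise has density $p_N$ and differential entropy $H$, and the capacity is $C=C(A)$, in nats. High SNR means $A\to\infty$. A point $x$ is {\em admissible} if $|x|\le A$ under a peak constraint; under a cost constraint every point is admissible. An odd increasing bijection applied to the input can be absorbed in the cost.

We write $\hat F(\xi)=\int F(x)e^{-i\xi x}dx$ and $\check F(x)=F(-x)$, and $\|\cdot\|$ is the $L^2(\R)$ norm. The positive constants $K$ and $c$ may change from line to line.

\subsection{Assumptions}

We assume the following for some $\eta\in(0,1/2]$.
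\begin{itemize}
\item \underline{The noise density:}
\begin{itemize}
\item[C1-] $p_N$ is continuous and $\E\ln(1+|N|)<\infty$.
\item[C2-] $p_N$ extends holomorphically to $\mathcal S=\{z:|\Im z|<\eta\min(1,|\Re z|)\}$, and
\begin{equation*}
|p_N(z)|\le K\Pr(|N-\Re z|\le1),\qquad z\in\mathcal S.
\end{equation*}
\item[C3-] There are $\alpha\in(0,1/2)$ and a function $\psi$, holomorphic for $|\arg\zeta|<2\eta$ and $|\zeta|$ large, such that $|\psi(\zeta)|\le K|\zeta|^\alpha$ and
\begin{equation*}
\hat p_N(\xi)=e^{-\psi(\xi)}+O(e^{-\eta\xi}),\qquad \xi\to+\infty.
\end{equation*}
\end{itemize}
\item \underline{The cost function, when there is one:}
\begin{itemize}
\item[C4-] $\cC$ is continuous and non-decreasing, with $\cC(0)=0$. For some $\delta\in(0,1]$ we have $\cC(x)^\delta/\ln x\to\infty$, and $\cC$ extends holomorphically to a half-strip $\{\Re z>x_0,\ |\Im z|<\eta\}$ on which $|\cC'(z)|\le K\,\cC(\Re z)^{1-\delta}$.
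\end{itemize}
\end{itemize}

Condition C2 says that $p_N$ is bounded, is analytic away from the origin and has regular tails. It allows $p_N$ to vanish on a half-line. Condition C3 is a lower bound on the characteristic function, and says that the origin is a true singularity. Its location is immaterial, since the noise may be translated. Condition C4 holds for $x^r$ with any $r>0$ and for $\ln^r(1+x)$ with any $r>1$. It makes $\cC^\delta$ Lipschitz for large $x$, so that for every $L$
\begin{equation}\label{inc}
|\cC(|x+t|)-\cC(|x|)|\le K_L\,(1+\cC(|x|))^{1-\delta},\qquad |t|\le L.
\end{equation}
For $|x|>x_0+L$ the same bound holds for the holomorphic extension to $|\Re t|\le L$, $|\Im t|<\eta$.

Comparison with the density $\frac12(1+|y|)^{-2}$ gives, for any random variable $W$,
\begin{equation}\label{ent}
h(W)\le\ln2+2\,\E\ln(1+|W|).
\end{equation}
Hence $H$ and $C$ are finite. The feasible inputs form a weakly compact set on which $\ln(1+|X|)$ is uniformly integrable. So $h(X+N)$ is upper semicontinuous there, and an optimal input exists (compare~\cite{FAF}). We do not need it to be unique.

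Let $g^*=g_A^*$ be the density of largest entropy $h^*(A)$ under the input constraint. It is uniform on $[-A,A]$ under a peak constraint. Under a cost constraint and for large $A$, it is $e^{-\nu^*\cC(|x|)}/Z(\nu^*)$, where $Z(\nu)=\int e^{-\nu\cC(|x|)}dx$ and $\nu^*>0$ makes the mean cost equal to $A$.

\section{Preliminaries}\label{prelim}

We construct an approximate inverse of convolution with $p_N$. Take $\xi_0$ large and keep $\psi$ on $[\xi_0,\infty)$. Set $\psi(-\xi)=\overline{\psi(\xi)}$ for $\xi\ge\xi_0$, and interpolate linearly on $[-\xi_0,\xi_0]$. Cauchy's estimate gives
\begin{equation}\label{psi}
|\psi'(\xi)|\le K(1+|\xi|)^{\alpha-1}\quad\text{a.e.}
\end{equation}
Put $m=e^\psi$. By C3, $m\,\hat p_N=1+\hat w$, where $w$ is real on $\R$, and bounded and holomorphic for $|\Im z|<\eta/4$.

Let $M$ and $M^*$ be the Fourier multipliers with symbols $m$ and $\bar m$, defined on the space $\cH$ of real $V\in L^2$ with $m\hat V\in L^2$. Then
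\begin{equation}\label{inv1}
M^*(\pc*F)=F+\check w*F,\qquad F\in L^2.
\end{equation}
Likewise $\pc*M^*\varphi=\varphi+\check w*\varphi$ for $\varphi\in\cH$. If $\varphi$ is continuous with compact support, this holds at every point. Integrating against a finite measure $\mu_0$ gives
\begin{equation}\label{inv2}
\int\varphi\,d\mu_0=\int(p_N*\mu_0)\,M^*\varphi-\int(w*\mu_0)\,\varphi .
\end{equation}

Since $\alpha<1/2$, we can fix $\theta\in(\alpha,1)$ such that the number $\sigma$ defined by
\begin{equation}\label{sigma}
\frac1\sigma=\frac1\alpha-\frac1\theta\qquad\text{satisfies}\qquad\sigma<1 .
\end{equation}

\subsection{Bounds on $MF$ where $F$ is analytic}

For a compact interval $I$, let $I^d$ be its open $d$-neighborhood in the complex plane, and let $|F|_{I,d}=\sup_{I^d}|F|$. The next lemma is a quantitative form of the classical fact that such multipliers preserve local analyticity (see~\cite[Chs.~8, 9]{Hor}).

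\begin{lemma}\label{local}
There is $c_0\in(0,1)$ with the following property. Let $0<d\le1$, and let a real $F\in L^1\cap L^2$ agree on $I^d\cap\R$ with a function holomorphic on $I^d$. Then there is a function $MF$, holomorphic on $I^{c_0d}$ and real on $I$, such that
\begin{equation*}
|MF|_{I,c_0d}\le e^{Kd^{-\sigma}}\bigl(\|F\|_1+|F|_{I,d}\bigr)
\end{equation*}
and $\int F\,M^*\varphi=\int(MF)\,\varphi$ for all $\varphi\in\cH$ supported in $I$. If $F\in\cH$, the two meanings of $MF$ agree on $I$. The same holds with $M$ and $M^*$ exchanged.
\end{lemma}

\begin{IEEEproof}
For $\Im z>0$ let $\Phi(z)=\frac1{2\pi}\int_0^\infty m(\xi)e^{iz\xi}d\xi$. Rotate the part $[\xi_0,\infty)$ of the path about $\xi_0$ through the angle $\eta$ or $-\eta$. This continues $\Phi$ to the sector $-\eta<\arg z<\pi+\eta$. For $-\eta/2\le\arg z\le\pi+\eta/2$ and $|\Im z|\le2$ it gives
\begin{equation*}
|\Phi(z)|\le K+K\int_0^\infty e^{Kt^\alpha-c|z|t}dt\le\exp\bigl(K(1+|z|^{-\alpha/(1-\alpha)})\bigr).
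\end{equation*}
Note that $\alpha/(1-\alpha)\le\sigma$.

Let $M_\epsilon$ have symbol $m(\xi)e^{-\epsilon|\xi|}$. Then $M_\epsilon F(x)=2\Re\,T(x+i\epsilon)$, where $T(z)=\int\Phi(z-y)F(y)dy$. Fix $x_1\in I$. In this integral, replace the segment $|y-x_1|\le d/2$ by the lower semicircle with the same endpoints. If $c_0$ is small and $|z-x_1|<2c_0d$, then on the new path $|z-y|\ge d/4$ and $z-y$ lies in the smaller sector. So $T$ continues holomorphically to this disc, with the stated bound.

Thus $M_\epsilon F$ converges uniformly on $I$ to a function whose holomorphic extension is $T(z)+\overline{T(\bar z)}$. We call this function $MF$. The remaining claims follow by letting $\epsilon\to0$ in $\int F\,M^*_\epsilon\varphi=\int(M_\epsilon F)\varphi$, and from $M_\epsilon F\to MF$ in $L^2$ when $F\in\cH$. The symbol $\bar m$ has the same properties as $m$.
\end{IEEEproof}

\subsection{Bounds on commutators}

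Fix a probability density $\omega$ supported in $[-1,1]$ with $|\omega^{(j)}|\le K^{j+1}(j!)^{1/\theta}$ for all $j$; such functions exist because $\theta<1$~\cite[Sec.~1.3]{Hor}. A {\em cutoff at scale} $d\le1$ is a function $\chi=1_J*\omega_d$, where $J$ is a bounded interval and $\omega_d=d^{-1}\omega(\cdot/d)$. It satisfies $0\le\chi\le1$ and
\begin{equation}\label{chi}
|\hat\chi(\tau)|\le K|\tau|^{-1}e^{-c(d|\tau|)^\theta}.
\end{equation}
If $F$ is holomorphic on a fixed complex neighborhood of the support of $\chi$, Leibniz's rule and Cauchy's estimates give $\chi F$ the same type of derivative bounds as $\omega$. Since $\theta>\alpha$, it follows that
\begin{equation}\label{gev}
\chi F\in\cH,\qquad\|M^*(\chi F)\|\le K_\chi\sup|F|.
\end{equation}
In particular, $\cH$ contains enough compactly supported functions to determine a measure.

\begin{lemma}\label{comm}
For every $\epsilon>0$ there is $K_\epsilon$ such that, for every cutoff $\chi$ at scale $d$ and every $V\in\cH$, we have $\chi V\in\cH$ and
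\begin{equation*}
\|M^*(\chi V)-\chi M^*V\|\le\epsilon\|M^*V\|+e^{K_\epsilon d^{-\sigma}}\|V\| .
\end{equation*}
\end{lemma}

\begin{IEEEproof}
By~(\ref{psi}), the increment $\Delta=|\psi(\xi+\tau)-\psi(\xi)|$ is at most $K_1|\tau|$ and at most $K_1|\tau|\max(|\xi|,|\tau|)^{\alpha-1}$. Take $0<\kappa<c/2$, with $c$ as in~(\ref{chi}), and define $L$ by $K_1L^{\alpha-\theta}=\kappa d^\theta$. Then $L^\alpha=K_\kappa d^{-\sigma}$. Write $t=(d|\tau|)^\theta$.

If $|\xi|\ge L$, then $\Delta\le K_1L^{\alpha-\theta}|\tau|^\theta=\kappa t$. If $|\xi|<L$, then $\Delta\le K_1|\tau|^\alpha\le K_1L^\alpha+\kappa t$ and $|m(\xi)|\le e^{K(1+L^\alpha)}$. In both cases
\begin{equation*}
|m(\xi+\tau)-m(\xi)|\le e^{\kappa t}\Bigl(\kappa t\,|m(\xi)|+|\tau|\,e^{K(1+L^\alpha)}\Bigr).
\end{equation*}
The commutator has Fourier transform
\begin{equation*}
\frac1{2\pi}\int\hat\chi(\tau)\bigl(\bar m(\xi)-\bar m(\xi-\tau)\bigr)\hat V(\xi-\tau)\,d\tau .
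\end{equation*}
By Minkowski's inequality and~(\ref{chi}), its norm is at most $K\kappa\|M^*V\|+Kd^{-1}e^{K(1+L^\alpha)}\|V\|$. Choose $\kappa$ with $K\kappa\le\epsilon$.
\end{IEEEproof}

\section{The Karush-Kuhn-Tucker (KKT) conditions}\label{kkt}

Let $P$ be an optimal input and $p=p_N*P$ its output density. The function $C(A)$ is concave and non-decreasing under a cost constraint; let $\nu\ge0$ be a supergradient at $A$. Under a peak constraint put $\nu=0$. Define
\begin{equation*}
g(x)=\exp\bigl(-C-H-\nu(\cC(|x|)-A)\bigr)
\end{equation*}
at admissible points, and $g=0$ elsewhere. The first lemma is the usual KKT condition~\cite{Smith,FA}. We include its proof because our hypotheses differ from theirs.

\begin{lemma}\label{KKT}
The slack $U=\pc*\ln p-\ln g$ is non-negative at every admissible point, and is zero $P$-almost everywhere.
\end{lemma}

\begin{IEEEproof}
Every input $P'$ on the admissible set satisfies $I(P')\le C+\nu(\E_{P'}\cC-A)$. Taking $P'=P$ gives $\nu(\E_P\cC-A)=0$. Now take $P'=(1-t)P+t\delta_x$, with output $p_t$. Then $I(P')\ge(1-t)C+tD(p_N(\cdot-x)\,\|\,p_t)$, so
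\begin{equation*}
D(p_N(\cdot-x)\,\|\,p_t)\le C+\nu(\cC(|x|)-A).
\end{equation*}
By lower semicontinuity this persists at $t=0$, where it says $U(x)\ge0$. At $t=0$ both sides have $P$-mean $C$, so equality holds almost everywhere.
\end{IEEEproof}

The next lemma is the only information about high SNR that we use. Its proof quantizes the noise, in the spirit of the argument of~\cite{Koch} for the Shannon lower bound.

\begin{lemma}\label{snr}
As $A\to\infty$, we have $\|\pc*p-g\|_1\to0$, $\|g-g^*\|_1\to0$ and $\sup g\to0$. Under a cost constraint, $\nu=o(A^{\delta-1})$.
\end{lemma}

\begin{IEEEproof}
Under a cost constraint, (\ref{ent}), C4 and Jensen's inequality show that $C(A)$ and $h^*(A)$ are $o(A^\delta)$. Both functions are concave, so their slopes $\nu$ and $\nu^*$ are $o(A^{\delta-1})$.

Write $N=Lk+N'$, where $k$ is the integer nearest to $N/L$. The entropy of a mixture exceeds the mean entropy of its components by at most the entropy $H(k)$ of the weights, so
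\begin{equation*}
C+H=h(X+N)\le h(X+N')+H(k).
\end{equation*}
For every $s>1$ we have $H(k)\le s\,\E\ln(1+|k|)+\ln\sum_{j\in\mathbb Z}(1+|j|)^{-s}$. Letting $L\to\infty$ and then $s\to\infty$ shows that $H(k)\to0$ as $L\to\infty$.

For fixed $L$, the term $h(X+N')$ is at most $\ln(2A+L)$ under a peak constraint. Under a cost constraint it is at most $h^*+\nu^*K_L(1+A)^{1-\delta}$, by~(\ref{inc}). Hence $C+H\le h^*+o(1)$ in both cases.

Lemma~\ref{KKT} and Jensen's inequality give $\pc*p\ge g$ everywhere. So $\gamma=\int g\le1$, and in particular $\nu>0$ under a cost constraint. Moreover
\begin{equation*}
0\le D(g^*\,\|\,g/\gamma)=\ln\gamma+C+H-h^*\le\ln\gamma+o(1).
\end{equation*}
Thus $\gamma\to1$ and the divergence tends to zero. This gives the two $L^1$ limits, the second by Pinsker's inequality. Finally, $\sup g$ is at most $1/(2A)$ or $1/Z(\nu)$, and both tend to zero.
\end{IEEEproof}

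\section{Main results}\label{results}

For a measure $\mu$, let $G(\mu)$ be the open set of points near which $\mu$ has a strictly positive real-analytic density.

\begin{theorem}\label{main}
Let the noise satisfy C1--C3, and let the input obey a peak constraint or a cost constraint satisfying C4. For each $A$, let $P_A$ be any capacity-achieving input. Then
\begin{equation*}
P_A\bigl(G(P_A)\bigr)\to1\qquad\text{as }A\to\infty .
\end{equation*}
In particular, for all large $A$ no discrete input achieves capacity. If $\hat p_N$ has no real zeros, then $P_A-g_A^*\,dx$ tends to zero in total variation.
\end{theorem}

We deduce this from a statement about one window of fixed length.

\subsection{A local theorem}

Let $Q=[-1/2,1/2]$, and fix $R>4$ with $\Pr(|N|\le(R-4)/2)\ge3/4$. For every function $F\ge0$ and every finite measure $\mu$,
\begin{equation}\label{window}
\int_{-4}^4F\le2\int_{-R}^R\pc*F,\qquad\mu([-4,4])\le2\int_{-R}^R\pc*p_N*\mu .
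\end{equation}

\begin{theorem}\label{loc}
Assume C1--C3. Let $\mu_n$ be finite measures and $p_n=p_N*\mu_n$. Let $c_n$ be holomorphic on $\{|\Re z|<R+1,\ |\Im z|<\eta\}$ and real on the real axis. Suppose that
\begin{itemize}
\item[(a)] $c_n\to0$ uniformly;
\item[(b)] $\pc*p_n\to1$ in $L^1[-R,R]$;
\item[(c)] $U_n=\pc*\ln p_n+c_n$ is non-negative on $[-R,R]$, and is zero $\mu_n$-almost everywhere there.
\end{itemize}
Then a subsequence of $\mu_n$ converges weakly on $(-1,1)$ to $\rho\,dx$, with $\rho$ real-analytic. Along it, the convergence holds in total variation on $Q$, and $\mu_n(Q\setminus G(\mu_n))\to0$.
\end{theorem}

\begin{IEEEproof}
We drop the index $n$, except on $c_n$. All constants are independent of $n$.

{\bf a) Separating the near and far parts.} By (b) and~(\ref{window}), $\mu([-4,4])$ and $\int_{-4}^4p$ are bounded. Let $\mu_0$ be the restriction of $\mu$ to $[-3,3]$, and pass to a subsequence along which $\mu_0$ converges weakly. Write
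\begin{equation*}
p=p_N*\mu_0+a_1 .
\end{equation*}
By C2, $a_1$ is holomorphic for $|\Re z|<5/2$, $|\Im z|<\eta/2$, and $|a_1|\le K\int_{-4}^4p$ there. Hence the functions $p$ are equicontinuous on $[-2,2]$. On $[-R,R]$ we have the identity
\begin{equation*}
\pc*(p-1-\ln p)+U=\pc*p-1+c_n .
\end{equation*}
Both terms on the left are non-negative, and the right side tends to zero in $L^1$. So $U\to0$ in $L^1[-R,R]$. By~(\ref{window}) and equicontinuity, $p\to1$ uniformly on $[-2,2]$. From now on $n$ is so large that $|\ln p|\le1$ there.

Put $\ell=1_{[-2,2]}\ln p$, and write
\begin{equation*}
U=\pc*\ell+a_2 .
\end{equation*}
Since $|\ln p|\le2p-\ln p$, assumption (c) gives $\pc*|\ln p|\le2\,\pc*p+|c_n|$ on $[-R,R]$. By C2, $a_2$ is therefore holomorphic for $|\Re z|<3/2$, $|\Im z|<\eta/2$, with
\begin{equation*}
|a_2|\le K\int_{-3}^3\pc*|\ln p|+|c_n|\le K .
\end{equation*}
Also $a_2\to0$ in $L^1[-1,1]$, so by Montel's theorem $a_2\to0$ locally uniformly in this rectangle.

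Condition C2 gives $|p_N'(x)|\le K/\min(1,|x|)$. As $p_N$ is bounded, $\int_{-4}^4|p_N(x+t)-p_N(x)|dx\le K|t|^{1/2}$. Consequently
\begin{equation}\label{holder}
|U(x)-U(x')|\le K|x-x'|^{1/2}\quad\text{on }[-1,1].
\end{equation}

{\bf b) Splitting the input into an analytic part and a remainder.} Fix a point of $(-1,1)$, and let $I(t)$ be the closed interval of radius $t$ about it. A {\em frame} is a pair $(r,d)$ with $I(r)\subset(-1,1)$ and $0<d<\min(r/4,\eta/8)$. Its cutoff $\chi=1_{I(r-d)}*\omega_d$ equals $1$ on $I(r-2d)$ and is supported in $I(r)$. Define
\begin{equation*}
v=M^*(\chi U),\qquad B=\ln p-v\ \text{ on }I(r-3d),\qquad u=1_{I(r-3d)}\,(p-e^B).
\end{equation*}
For the rest of this step the frame is fixed and $n\to\infty$.

By~(\ref{inv1}), Lemma~\ref{comm} and~(\ref{gev}), we have $\chi U\in\cH$ and $\|v\|\to0$. The function $F_2=\chi U-\pc*\ell$ equals $a_2$ on $I(r-2d)$, and $\|F_2\|_1\to0$. By~(\ref{inv1}), $B=-\check w*\ell-M^*F_2$. Lemma~\ref{local} now shows that $B$ is holomorphic on $I(r-3d)^{c_0d}$ and tends to zero uniformly there. Hence $\|u\|\to0$.

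The function $F_1=p_N*\mu_0-u$ equals $e^B-a_1$ on $I(r-3d)$. Apply Lemma~\ref{local} to it, with $c_0d$ in place of $d$, and put $b=MF_1-w*\mu_0$. Then $b$ is holomorphic and bounded on a fixed complex neighborhood of $I(r-4d)$. By~(\ref{inv2}),
\begin{equation}\label{rep}
\int\varphi\,d\mu=\int\varphi\,b+\int u\,M^*\varphi
\end{equation}
for all continuous $\varphi\in\cH$ supported in $I(r-4d)$.

Since $u\to0$, every limit of $b$ is a density for the limit of $\mu$ on the interior of $I(r-4d)$. The point and the frame were arbitrary. So the limit of $\mu$ on $(-1,1)$ is $\rho\,dx$ with $\rho$ analytic, and in every frame $b\to\rho$ uniformly on $I(r-4d)$.

{\bf c) The slack vanishes near each point where $\rho>0$.} Center the intervals at such a point, and choose $r_0$ and $b_*>0$ with $\rho\ge3b_*$ on $I(r_0)\subset(-1,1)$. By~(\ref{sigma}) we can choose $s$ with $1<s<1/\sigma$. Define frames by
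\begin{equation*}
d_k=d_0(k+1)^{-s},\qquad r_{k+1}=r_k-4d_k,
\end{equation*}
with $d_0$ so small that $r_k>r_0/2$ for all $k$. Let $\chi_k,v_k,B_k,u_k,b_k$ be the objects of the $k$th frame. Note that $\chi_k=1$ on $I(r_{k+1})$, which contains the support of $\chi_{k+1}$, and that $b_k$ is defined on $I(r_{k+1})$.

We write $\Lambda_k$ for any factor $\exp(K(k+1)^{s\sigma})$ with $K$ independent of $k$ and $n$. The factors in Lemmas~\ref{local} and~\ref{comm} at scales $d_{k+1}$ and $c_0d_{k+1}$ have this form. Since $s\sigma<1$, they grow more slowly than any exponential in $k$. Put
\begin{equation*}
E_k=\|v_k\|^2+\int\chi_k^2U,\qquad\varepsilon=\|v_0\|^2+\int_{-1}^1U .
\end{equation*}
For large $n$, the number $\varepsilon$ is as small as we like, $|B_0|\le1/2$ and $b_0\ge2b_*$. We claim that then, for every $k$,
\begin{equation}\label{ind}
E_k\le2^{-k}\varepsilon,\qquad|B_k|_{I(r_k-3d_k),\,c_0d_k}\le1,\qquad b_k\ge b_*\ \text{ on }I(r_{k+1}).
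\end{equation}
This holds for $k=0$. Suppose that it holds for all indices up to $k$.

{\em The energy is halved.} On $I(r_k-3d_k)$ we have $u_k=e^{\ln p}-e^{B_k}$ and $v_k=\ln p-B_k$, with $|\ln p|,|B_k|\le1$. Hence
\begin{equation}\label{mono}
u_kv_k\ge e^{-1}v_k^2,\qquad|u_k|\le e|v_k|\quad\text{there}.
\end{equation}
Let $\chi=\chi_{k+1}$ and $V=\chi_kU$, so that $\chi U=\chi V$. Define $R_1$ and $R_2$ by
\begin{equation*}
v_{k+1}=\chi v_k+R_1,\qquad M^*(\chi^2U)=\chi v_{k+1}+R_2 .
\end{equation*}
Applying Lemma~\ref{comm} to $V$ and to $\chi V$, with $\epsilon\le1$, gives
\begin{equation*}
\|R_1\|+\|R_2\|\le3\epsilon\|v_k\|+\Lambda_k\|V\| .
\end{equation*}
Take $\varphi=\chi^2U$ in~(\ref{rep}) for the $k$th frame. The left side is zero by (c), so
\begin{equation*}
\int\chi^2Ub_k+\int\chi^2u_kv_k=-\int u_k(\chi R_1+R_2).
\end{equation*}
With~(\ref{ind}) and~(\ref{mono}) this gives
\begin{equation*}
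b_*\int\chi^2U+e^{-1}\|\chi v_k\|^2\le e\|v_k\|\bigl(3\epsilon\|v_k\|+\Lambda_k\|V\|\bigr).
\end{equation*}
Also $\|v_{k+1}\|^2\le2\|\chi v_k\|^2+2\|R_1\|^2$. Fixing $\epsilon$ small in terms of $b_*$ alone, and using Young's inequality, we obtain
\begin{equation}\label{step}
E_{k+1}\le\tfrac14E_k+\Lambda_k\|\chi_kU\|^2\le E_k\Bigl(\tfrac14+\Lambda_k\sup_{I(r_k)}U\Bigr).
\end{equation}
By~(\ref{holder}), $\sup_{I(r_k)}U\le K(\int_{I(r_k)}U)^{1/3}$. This integral is at most $E_{k-1}$ if $k\ge1$, and at most $\varepsilon$ if $k=0$. The last term in the bracket in~(\ref{step}) is therefore at most $\Lambda_k2^{-k/3}\varepsilon^{1/3}$. For small $\varepsilon$ it is below $1/4$ for all $k$, and $E_{k+1}\le E_k/2$.

{\em The analytic parts hardly move.} On $I(r_{k+1}-3d_{k+1})$,
\begin{equation*}
B_{k+1}-B_k=M^*\bigl((\chi_k-\chi_{k+1})U\bigr).
\end{equation*}
The function in brackets vanishes on $I(r_{k+1}-2d_{k+1})$, and its $L^1$ norm is at most $\int\chi_kU\le E_k^{1/2}$. Lemma~\ref{local} gives $|B_{k+1}-B_k|\le\Lambda_kE_k^{1/2}$ on the complex domain of $B_{k+1}$. The same bound holds at all earlier steps, and
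\begin{equation}\label{sum}
\sum_j\Lambda_j(2^{-j}\varepsilon)^{1/2}\le K\varepsilon^{1/2}.
\end{equation}
So $|B_{k+1}|\le1$ for small $\varepsilon$.

Next, $u_k-u_{k+1}$ equals $e^{B_{k+1}}-e^{B_k}$ on $I(r_{k+1}-3d_{k+1})$ and equals $u_k$ elsewhere. Its $L^1$ norm, and its supremum on the complex domain of $B_{k+1}$, are thus at most $\Lambda_kE_k^{1/2}$. Subtracting~(\ref{rep}) for the two frames and applying Lemma~\ref{local} gives
\begin{equation*}
|b_{k+1}-b_k|=|M(u_k-u_{k+1})|\le\Lambda_kE_k^{1/2}\quad\text{on }I(r_{k+2}).
\end{equation*}
By~(\ref{sum}), $b_{k+1}\ge b_*$ for small $\varepsilon$. None of the smallness conditions on $\varepsilon$ depends on $k$, so~(\ref{ind}) is proved. Letting $k\to\infty$ shows that $U=0$ on $I(r_0/2)$ for all large $n$.

{\bf d) Conclusion.} Apply step b) to one fixed frame $(r_0/2,d)$. Now $v=0$, so $B=\ln p$ and $u=0$. By~(\ref{rep}), $\mu=b\,dx$ on the interior of $I(r_0/2-4d)$. The density $b$ is analytic and tends uniformly to $\rho$, so it is positive for large $n$.

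If $\rho\equiv0$, then $\mu(Q)\to0$ and there is nothing more to prove. Otherwise $\rho$ has finitely many zeros in $Q$. Small neighborhoods of them carry small mass in the limit, and the rest of $Q$ is covered by finitely many of the intervals just found.
\end{IEEEproof}

The bound $\alpha<1/2$ was used only to obtain~(\ref{sigma}). It lets the widths $d_k$ be summable while the losses $\exp(Kd_k^{-\sigma})$ stay below the gain $2^{-k}$.

\subsection{Proof of Theorem~\ref{main}}

The function $g$ is even and non-increasing on $[0,\infty)$, so $\|g(\cdot+t)-g\|_1\le2|t|\sup g$. With Lemma~\ref{snr} this gives
\begin{equation}\label{flat}
\int_\R\int_{-R}^R\bigl|(\pc*p)(x+t)-g(x)\bigr|\,dt\,dx\to0 .
\end{equation}
For $g(x)>0$ define
\begin{equation*}
\mu^x=\frac{P(x+\cdot)}{g(x)},\qquad c^x(t)=\nu\bigl(\cC(|x+t|)-\cC(|x|)\bigr).
\end{equation*}
Then $\pc*\ln(p_N*\mu^x)+c^x=U(x+\cdot)$ wherever $x+\cdot$ is admissible.

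Let $S$ be a random point with density $g^*$. The hypotheses of Theorem~\ref{loc} hold in probability for $(\mu^S,c^S)$, for the following reasons.
\begin{itemize}
\item For (a), $|S|\to\infty$ in probability, (\ref{inc}) applies, and $\E\,\nu(1+\cC(|S|))^{1-\delta}\le\nu(1+A)^{1-\delta}\to0$.
\item For (b), use~(\ref{flat}), Markov's inequality and $\|g-g^*\|_1\to0$.
\item For (c), use Lemma~\ref{KKT}; all of $[S-R,S+R]$ is admissible with probability tending to one.
\end{itemize}
Take the points $S$ independent along any sequence $A_n\to\infty$. The hypotheses then hold almost surely along a subsequence. For almost every outcome, Theorem~\ref{loc} applies to every further subsequence. It follows that
\begin{equation*}
\beta(x)=\frac{P\bigl((x+Q)\setminus G(P)\bigr)}{g(x)}
\end{equation*}
satisfies $\beta(S)\to0$ in probability as $A\to\infty$.

Fix $\epsilon>0$, and let $\mathcal B$ be the set where $g=0$ or $\beta>\epsilon$. Then $\int_{\mathcal B}g\to0$. By~(\ref{window}) and~(\ref{flat}),
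\begin{equation}\label{bad}
\int_{\mathcal B}P(x+Q)\,dx\le4R\int_{\mathcal B}g+o(1)\to0 .
\end{equation}
Since $Q$ has length one,
\begin{equation*}
1-P(G(P))=\int P\bigl((x+Q)\setminus G(P)\bigr)dx\le\epsilon+o(1).
\end{equation*}
This proves the first assertion.

Suppose now that $\hat p_N$ has no real zeros. By Wiener's theorem~\cite[Ch.~9]{Rudin}, the translates of $\pc*p_N$ span a dense subspace of $L^1$. The limit
\begin{equation*}
\Bigl\|\phi*P-g\int\phi\Bigr\|_1\to0
\end{equation*}
holds when $\phi$ is one of these translates, by Lemma~\ref{snr} and the shift bound on $g$. The left side is at most $2\|\phi\|_1$, so the limit holds for every $\phi\in L^1$. Hence $\int\phi\,d\mu^S\to\int\phi$ in probability for each $\phi\in C_c(-1,1)$.

Including a countable dense family of such $\phi$ in the choice of subsequence forces $\rho\equiv1$ in Theorem~\ref{loc}. So the total variation of $\mu^S-dx$ on $Q$ tends to zero in probability. Repeating the argument around~(\ref{bad}), with this quantity as $\beta$, gives
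\begin{equation*}
\int|P-g(x)\,dy|(x+Q)\,dx\to0 .
\end{equation*}
The shift bound lets us replace $g(x)$ by $g(y)$. Thus $P-g\,dy\to0$ in total variation, and $\|g-g^*\|_1\to0$ completes the proof. \hfill\IEEEQED

\section{Applications of the Theorems}\label{apps}

\subsection{Algebraic Singularities}

Suppose that near the origin, for $z\in\mathcal S$ and $\pm\Re z>0$,
\begin{equation}\label{sing}
p_N(z)=q(z)+c_\pm(\pm z)^a+O(|z|^{a'}),\qquad a'>a>0,
\end{equation}
where $q$ is holomorphic at $0$. Suppose also that $c_+\ne c_-e^{i\pi a}$. This says precisely that the middle term is not a polynomial.

\underline{Checking the conditions:} Assume C1 and C2. For $\xi>0$, deform the integral defining $\hat p_N(\xi)$ onto the two segments from $0$ to $\pm r-i\eta r/2$, with $r$ small, continued by horizontal half-lines. By C2 the half-lines contribute $O(e^{-\eta r\xi/2})$. The segments contribute an entire function $F$.

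For $\zeta$ in a narrow sector about the positive axis, $|e^{-i\zeta z}|\le e^{-c|\zeta||z|}$ on the segments. The contribution of $q$ is exponentially small, since its path can be moved to the chord. Integrating the other terms gives
\begin{equation*}
F(\zeta)=\Gamma(a+1)\,e^{-i\pi(a+1)/2}\,(c_+-c_-e^{i\pi a})\,\zeta^{-a-1}(1+o(1)).
\end{equation*}
So $\psi=-\ln F$ is $O(\ln|\zeta|)$, and C3 holds after decreasing $\eta$.

\begin{theorem}\label{alg}
Theorem~\ref{main} holds for every noise density that satisfies C1 and C2 and has a singularity of the form~(\ref{sing}).
\end{theorem}

Examples are the Rayleigh density and gamma densities of shape greater than one. Another is a Gaussian density mixed with a Laplace density of arbitrarily small weight. So Smith's theorem does not survive even a slight Laplace contamination of the noise.

\subsection{Generalized Gaussian}

Let $p_N(x)$ be proportional to $e^{-|x|^a}$, where $a>0$.

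\underline{Checking the conditions:} For large $x$ and $|y|\le\eta$, we have
\begin{equation*}
\Re(x+iy)^a\ge x^a-Kx^{a-2}\ge(x-\tfrac12)^a .
\end{equation*}
This gives C2. The expansion~(\ref{sing}) holds with $c_+=c_-<0$, and $c_+\ne c_-e^{i\pi a}$ unless $a$ is an even integer. For $a<2$ the density is a scale mixture of Gaussians, so $\hat p_N>0$.

\begin{theorem}\label{gg}
For generalized Gaussian noise, the peak-limited capacity is achieved by a discrete input for every $A$ if and only if $a$ is an even integer. For every other $a$, Theorem~\ref{main} holds under a peak constraint and under every cost satisfying C4. For $a<2$ its total variation statement holds as well.
\end{theorem}

\begin{IEEEproof}
Only the even case remains, and there Smith's argument applies. We have $|\ln p(y)|\le K(1+|y|^a)$, so $\pc*\ln p+C+H$ is real-analytic on $\R$. It tends to $-\infty$ as $|x|\to\infty$, so it has finitely many zeros in $[-A,A]$. By Lemma~\ref{KKT} these zeros carry the optimal input.
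\end{IEEEproof}

\underline{Previous work:} For $a<2$ the power-limited optimal input has bounded support~\cite[Sec.~VI-C]{FA}. Theorem~\ref{gg} shows that it nevertheless approaches $\mathcal N(0,A)$ in total variation.

\subsection{Alpha-Stable}

After a translation, an alpha-stable law with $\alpha<1$ has $\hat p_N(\xi)=e^{-\lambda\xi^\alpha}$ for $\xi>0$, where $|\arg\lambda|\le\pi\alpha/2$.

\underline{Checking the conditions:} Let $\alpha<1/2$. Then C1 is clear, and C3 holds with $\psi(\zeta)=\lambda\zeta^\alpha$. Rotating the two halves of the inversion integral through $\pi/4$ gives a bounded holomorphic extension of $p_N$ to $|\arg(\pm z)|<\pi/4$. On each half-line, $p_N(\pm x)$ is a convergent series in the powers $x^{-1-j\alpha}$, $j\ge1$, and either the first coefficient is positive or all coefficients vanish~\cite[Sec.~XVII.6]{Feller}. These two facts give C2.

\begin{theorem}\label{stable}
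For alpha-stable noise with $\alpha<1/2$ and any skewness, all conclusions of Theorem~\ref{main} hold.
\end{theorem}

\underline{Previous work:} For $\alpha\ge1$ and noise that is not totally skewed, the optimal input is finitely supported under peak and power constraints~\cite[Sec.~VI-D]{FA}. The type of the optimal input therefore changes within the stable family, although all its densities are infinitely differentiable.

\subsection{Laplace}

For $p_N(x)=\frac12e^{-|x|}$ the continuous part can be found exactly. Let $s,L>0$ solve
\begin{equation}\label{le}
2\arctan e^L=e^s+2\arctan e^{-s},\qquad\ln\frac{\cosh L}{\cosh s}=1-e^{-L}\cosh s ,
\end{equation}
and put $A_0=s+L$ and $A_1=\tanh s+e^L/\cosh s-A_0$. Numerically, $s\approx0.443$, $L\approx1.491$, $A_0\approx1.934$ and $A_1\approx2.522$.

\begin{theorem}\label{lap}
For $A\ge A_0$, the capacity of the Laplace channel under $|X|\le A$ is
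\begin{equation*}
C(A)=\ln(A+A_1)-1 .
\end{equation*}
The unique optimal input is $\mu/(2A+2A_1)$. Here $\mu$ is Lebesgue measure on $[-(A-A_0),A-A_0]$, plus masses $\tanh s$ at $\pm(A-A_0)$, plus masses $e^L/\cosh s$ at $\pm A$.
\end{theorem}

The proof is in the Appendix.

\underline{Previous work:} For one-sided exponential noise, a mixed input of similar shape was found in~\cite{Tsai}. There the uniform part fills the whole interval, whereas here a gap separates it from each endpoint.

\section{Conclusion}\label{conc}

The analyticity assumed in the known discreteness theorems cannot be replaced by smoothness. One algebraic singularity of the noise density, or one as mild as that of a stable law with $\alpha<1/2$, makes the optimal input almost entirely continuous at high SNR. This holds under peak, power and general cost constraints alike.

We have not shown that the exponent $1/2$ is sharp, and the type of the optimal input for stable noise with $1/2\le\alpha<1$ remains open. Except for Laplace noise, we give no explicit SNR at which the continuous part appears. Densities with several singular points also need further hypotheses, since the peak-limited optimal input for uniform noise is always finite~\cite{Oettli}.

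\appendix[Proof of Theorem~\ref{lap}]

The right side of the first equation in~(\ref{le}) increases with $s$ from $1+\pi/2$. It defines a continuous function $L(s)>0$ on an interval $[0,s_1)$, with $L(s)\to\infty$ as $s\to s_1$. At $s=0$ we have $e^L=\tan(\pi/4+1/2)$, and the two sides of the second equation are below $0.63$ and above $0.70$, respectively. As $s\to s_1$ the left side tends to infinity. So a solution exists.

Define a continuous function $\ell$ by $\ell(t)=0$ for $t\le0$, by
\begin{equation*}
\ell(t)=\ln\frac{\cosh(t-s)}{\cosh s}\quad\text{for }0\le t\le A_0,
\end{equation*}
and by $\ell'(t)=-1$ for $t>A_0$. Let $q(y)=e^{\ell(|y|-A+A_0)}$. Direct differentiation gives $q-q''=\mu$, so $q=p_N*\mu$. The total mass of $\mu$ is $2A+2A_1$.

Let $W=p_N*\ell$. Integrate by parts and use $\int e^{\mp t}\tanh t\,dt=e^{\mp t}\pm2\arctan e^t$. The first equation in~(\ref{le}) gives
\begin{equation*}
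\int_0^\infty e^{-t}\ell(t)\,dt=e^{-s}\bigl(2\arctan e^L-e^s-2\arctan e^{-s}\bigr)=0 ,
\end{equation*}
so $W=0$ on $(-\infty,0]$. The two equations together give
\begin{equation*}
W(A_0)=\ln\frac{\cosh L}{\cosh s}-1+e^{-L}\cosh s=0 .
\end{equation*}

Since $W-W''=\ell$ and $W(0)=W'(0)=0$, we have $W(t)=-\int_0^t\sinh(t-t')\ell(t')dt'$ for $t\ge0$. Now $\ell<0$ on $(0,\min(2s,A_0))$, so $W>0$ on $(0,\min(2s,A_0)]$. This forces $2s<A_0$. On $[2s,A_0]$ we have $W-W''=\ell\ge0$, and the maximum principle gives $W\ge0$.

Therefore $(p_N*\ln q)(x)=W(|x|-A+A_0)$ is non-negative on $[-A,A]$ and is zero on the support of $\mu$. With $p=q/(2A+2A_1)$ and $H=1+\ln2$, this says that
\begin{equation*}
D(p_N(\cdot-x)\,\|\,p)\le\ln(A+A_1)-1,\qquad|x|\le A,
\end{equation*}
with equality on the support of $\mu$. The inequality bounds the mutual information of every feasible input, and the equality shows that the stated input attains the bound. The optimal output is unique by strict concavity of entropy, and it determines the input because $\hat p_N$ has no zeros. \hfill\IEEEQED

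\end{document}
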